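\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{condition}{Condition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\kc}{\mathfrak{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks

\begin{document}

\title[Polynomials generating cyclic extensions of local fields]{A characterization of Eisenstein
  polynomials generating cyclic extensions of any degree over any local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
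  Let $K$ be a local field with finite residue field of characteristic $p$. We characterize by
  explicit congruences the Eisenstein polynomials over $K$ which generate a cyclic extension, with
  no restriction on the degree, on $p$, or on the ramification and the characteristic of $K$. Monge
  obtained such a characterization in degrees $p^2$ and $p^3$, for $p$ odd and $K$ unramified over
  $\Q_p$.

  There is one congruence for each non-constant coefficient. If $\chi$ is the character of the
  extension, the $i$-th coefficient is prescribed modulo the conductor of $i\chi$ by a formula in
  the coefficients whose index is divisible by a higher power of $p$. The congruences can always be
  solved one after the other, so they parametrize the polynomials in question.

  We deduce a criterion for all abelian Galois groups in which no character appears. In the last
  section we reduce the conditions to congruences between power sums in every degree $p^r$, over
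  the unramified extensions of $\Q_p$ for odd $p$, and over $\Q_2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about recognizing, from the coefficients of an Eisenstein polynomial
\[
   f(X)=X^n+f_1X^{n-1}+\dots+f_n
\]
over a local field $K$, whether a root of $f$ generates a cyclic extension. The residue field of $K$
is finite, with $q$ elements and characteristic $p$.

For $K=\Q_p$ with $p$ odd and $n=p^2$ the problem was solved by Lbekkouri \cite{Lb1}, who treated
$\Q_2$ in a companion paper \cite{Lb2}. Monge \cite{Mo1} approached it through local class field
theory, expanding the norms of Artin--Hasse exponentials as resultants. He settled the degrees $p^2$
and $p^3$ when $p$ is odd and $K$ is unramified over $\Q_p$. His lists have seven and eighteen items
respectively, and their derivation starts from the ramification jumps, which in that setting are
known in advance. Over a ramified field the possible jumps are much harder to describe
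\cite{Mau,Mik}, and that case is left open in \cite{Mo1}.

In general degree there are methods to construct a polynomial with a given norm group. Lubin--Tate
theory \cite{LT} does this for a cofinal family of norm groups, and the algorithms of Pauli
\cite{Pau} and Monge \cite[\S4]{Mo2} deal with the others. The latter finds the digits of a
polynomial in normal form one at a time, solving a linear equation over the residue field for each
of them. The normal form of \cite{Mo2} also tells which digits of the coefficients can be altered
by changing the uniformizer, but it does not give a formula for the remaining ones.

We give such a formula, for every $n$ and every $K$. Write $n=p^rn'$ with $p\nmid n'$, and put
$f_0=1$. For each $0<i<n$ not divisible by $p^r$ let
\begin{equation}\label{FB}
   F_i(X)=\sum_{\substack{0\le j\le n\\ v_p(j)>v_p(i)}}f_jX^{n-j},\qquad
   B_i(X)=\sum_{\substack{0\le j<i\\ v_p(j)>v_p(i)}}f_jX^{i-j},
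\end{equation}
where $v_p(0)=\infty$, and let $E$ be the Artin--Hasse exponential. Our main result, Theorem
\ref{cyclic}, says that $f$ generates a cyclic extension if and only if $n'\mid q-1$ and, for some
character $\chi$ of order $p^r$ of the $1$-units of $K$, we have
\begin{equation}\tag{$C_i$}
   \chi\big((1+xf_i)^i\big)=\chi\big(\Res(F_i,E(xB_i))\big)\qquad\text{for all }x\in\cO_K
\end{equation}
for each of these $i$. The right hand side only involves the $f_j$ with $v_p(j)>v_p(i)$. We show
that when those coefficients satisfy their own conditions, $(C_i)$ has exactly one solution $f_i$
modulo the conductor of $i\chi$, and we write the solution down. Thus the conditions are
independent, their moduli are optimal, and all cyclic Eisenstein polynomials are obtained in $r$
rounds of substitution. No information on the ramification jumps is needed. We also find that the
subfields of $p$-power index are defined by the polynomials obtained from $f$ by deleting
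coefficients.

The use of resultants and of $E$ is taken from \cite{Mo1}. The new point is that the resultants
never have to be expanded in full. We compare $f$ with the polynomial formed by its terms of degree
divisible by $p$, and show that the two are so close that an expansion to first order is exact
modulo the conductor. The units $E(xB_i)$ are chosen so that the first order term contains a single
coefficient of $f$. This reduces the degree $n$ to the degree $n/p$.

We then remove the character from the statement. Over any $K$ this gives a criterion on $f$ alone
for every abelian Galois group (Theorem \ref{abelian}), whose congruences are taken modulo a group
of units with explicit generators. In the last section we obtain ordinary congruences in every
degree $p^r$: Theorem \ref{unram} covers the fields considered in \cite{Mo1} with a list of three
items, and Theorem \ref{rational} covers $\Q_p$ for all $p$. Non-abelian groups are not considered
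here.

\section{Preliminaries}

Let $K$ be a complete discretely valued field, of any characteristic, whose residue field $\kappa$
has $q$ elements and characteristic $p$. We write $v$ for the normalized valuation, $\cO$ for the
ring of integers, $\kp$ for its maximal ideal, $\mu$ for the group of $(q-1)$-th roots of unity, and
$U_t=1+\kp^t$ for $t\ge1$. A subscript $L$ denotes the same objects for an extension $L$.

An Eisenstein polynomial $f=\sum_{j=0}^nf_jX^{n-j}$ is always monic, and it is allowed to be
inseparable. Let $\pi=\pi_1,\dots,\pi_n$ be its roots, counted with multiplicity, and let
$L=K(\pi)$. For $z\in\cO[[X]]$ we put
\[
   N_f(z)=\prod_kz(\pi_k)=N_{L/K}(z(\pi)),\qquad \Tr_f(z)=\sum_kz(\pi_k).
\]
If $z$ is a polynomial then $N_f(z)$ is the resultant $\Res(f,z)$, and for a power series this is
the meaning of the resultant in $(C_i)$. The group $\Lambda=1+X\cO[[X]]$ is mapped onto $U_{1,L}$ by
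$z\mapsto z(\pi)$. The class of $N_f(z)$ modulo $U_{t+1}$ only depends on $z\in\Lambda$ modulo
$X^{nt+1}$, so in computations all series can be truncated. Finally we put
\[
   \tilde f(T)=\sum_jf_jT^j=\prod_k(1-\pi_kT).
\]

\subsection{Characters}
By a \emph{character} we mean a homomorphism $\chi:U_1\to\Q_p/\Z_p$ with open kernel. Characters
are written additively. We say that $f$ \emph{annihilates} $\chi$ if $\chi(N_f(z))=0$ for all
$z\in\Lambda$, and we denote by $\cA(f)$ the group of the characters annihilated by $f$. It is dual
to $U_1/N_f(\Lambda)$.

\begin{prop}\label{cft}
  Let $f$ be Eisenstein of degree $n=p^rn'$, with $p\nmid n'$. Then
  \[
     N_{L/K}(L^\times)=\langle f_n\rangle\times\mu^{n'}\times N_f(\Lambda),
  \]
  and the order of $\cA(f)$ divides $p^r$. The extension $L/K$ is abelian if and only if
  $n'\mid q-1$ and $\cA(f)$ has order $p^r$, and in this case
  $\Gal(L/K)\cong\Z/n'\Z\times U_1/N_f(\Lambda)$.
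\end{prop}

\begin{proof}
  We have $L^\times=\langle-\pi\rangle\times\mu\times U_{1,L}$ and $N_{L/K}(-\pi)=f_n$, which gives
  the norm group. By the reciprocity law and the norm limitation theorem
  \cite[XI \S4, XIII \S4]{Se}, the group
  \[
     K^\times/N_{L/K}(L^\times)\cong\mu/\mu^{n'}\times U_1/N_f(\Lambda)
  \]
  is isomorphic to the Galois group of the maximal abelian subextension of $L/K$. This is also true
  when $f$ is inseparable, because the norm of a purely inseparable extension of local fields is
  surjective. The first factor has order $\gcd(n',q-1)$ and the second is a $p$-group, and the
  statement follows.
\end{proof}

For a character $\chi$ let $u=u(\chi)$ be the least integer $u\ge0$ with $\chi(U_{u+1})=0$, and put
$\nu=\lceil u/p\rceil$. We attach to $\chi$ the ideals
\[
   \kc(\chi)=\kp^{u+1},\qquad \ka(\chi)=\kp^{u+1-\nu},\qquad \kb(\chi)=p\cO+\kp^\nu,
\]
and call $\kc(\chi)$ the \emph{conductor}. With this convention the zero character has conductor
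$\kp$. The three ideals are unchanged when $\chi$ is multiplied by an integer prime to $p$. The
following duality is familiar from the evaluation of Gauss sums.

\begin{prop}\label{dual}
  The map $t\mapsto\chi(1+t)$ is additive on $\ka(\chi)$. Let $R:\cO\to\Q_p/\Z_p$ be additive and
  trivial on $\kb(\chi)$. Then the elements $t\in\kp$ such that
  \[
     \chi(1+xt)=R(x)\qquad\text{for all }x\in\cO
  \]
  form exactly one class modulo $\kc(\chi)$. They satisfy $t\in\ka(\chi)$ and $pt\in\kc(\chi)$.
\end{prop}

\begin{proof}
  Since $2\nu\le u+1$ we have $\ka^2\subseteq\kc$, which gives the additivity. If $t$ is a solution
  then $\chi$ is trivial on $1+t\kp^\nu$, so $t\kp^\nu\subseteq\kc$, that is $t\in\ka$. Sending $t$
  to the function $x\mapsto\chi(1+xt)$ defines a homomorphism from $\ka/\kc$ to the dual of
  $\cO/\kp^\nu$. It is injective by the definition of the conductor, and both groups have order
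  $q^\nu$, so it is bijective. Finally $pR=0$ gives $pt\in\kc$.
\end{proof}

We denote this class by $[R]_\chi$. It is a linear expression in finitely many values of $R$.
Indeed, let $x_1,\dots,x_k\in\cO$ give a basis of $\cO/\kb(\chi)$ over $\F_p$, and let $t_h$ be a
solution for the additive map which sends $x_h$ to $1/p$ and the other basis elements to $0$. The
$t_h$ do not depend on $R$, and
\begin{equation}\label{solved}
   [R]_\chi\equiv\sum_{h=1}^km_ht_h\pmod{\kc(\chi)},\qquad\text{where }R(x_h)=\frac{m_h}{p}.
\end{equation}

\subsection{The Artin--Hasse exponential}
The series $E(Z)=\exp\big(\sum_{j\ge0}Z^{p^j}/p^j\big)$ belongs to $1+Z+Z^2\Z_{(p)}[[Z]]$, see
\cite[Chap.~I, \S9]{FV}. It can therefore be evaluated in any characteristic, and it maps $\kp^t$
onto $U_t$ for each $t\ge1$.

\begin{prop}\label{AH}
  The following hold over $\cO$.
  \begin{enumerate}
  \item All the monomials of $Q(Y,Z)=E(Y+Z)E(Y)^{-1}E(Z)^{-1}$ have total degree divisible by $p$.
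  \item $\prod_\zeta E(\zeta Z)=E(Z^p)$, where $\zeta$ runs over the roots of $X^p-1$, counted with
    multiplicity.
  \item $E'(Z)/E(Z)=\sum_{j\ge0}Z^{p^j-1}$.
  \end{enumerate}
\end{prop}

\begin{proof}
  It is enough to check the statements in characteristic $0$, where we can take logarithms. In
  $\log Q=\sum_j\big((Y+Z)^{p^j}-Y^{p^j}-Z^{p^j}\big)/p^j$ the term with $j=0$ vanishes, which gives
  (1). For (2), the sum $\sum_\zeta\zeta^{p^j}$ is $0$ for $j=0$ and is $p$ for $j\ge1$. We get (3)
  by differentiating $\log E$.
\end{proof}

\subsection{Expansions of resultants}
We need two expansions, one with respect to each argument of the resultant.

\begin{prop}\label{expE}
  Let $f$ be Eisenstein, $b\in X\cO[X]$ and $x\in\cO$. Then
  \[
     N_f(E(xb))\equiv1\pmod{x\kp},\qquad N_f(E(xb))\equiv E(x\Tr_f(b))\pmod{x^p\kp}.
  \]
\end{prop}

\begin{proof}
  Consider the series $\prod_kE(Zb(\pi_k))$ and $E(Z\Tr_f(b))$ in the variable $Z$. In both of them
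  the coefficient of $Z^j$ is a symmetric homogeneous polynomial of degree $j$, with integral
  coefficients, in the elements $b(\pi_k)$, which have positive valuation. So the non-constant
  coefficients lie in $\kp$ and tend to $0$. By Proposition \ref{AH}(1) the two series agree modulo
  $Z^p$, and we conclude by putting $Z=x$.
\end{proof}

\begin{prop}\label{expf}
  Let $f$ and $F$ be Eisenstein polynomials of the same degree, congruent modulo an ideal
  $\ka\subseteq\kp$, and let $z\in\Lambda$. Write
  \[
     \frac{\tilde f(T)}{\tilde F(T)}=1+\sum_{\ell\ge1}y_\ell T^\ell,\qquad
     \frac{Xz'(X)}{z(X)}=\sum_{\ell\ge1}z_\ell X^\ell.
  \]
  Then the $y_\ell$ lie in $\ka$ and tend to $0$, and
  \[
     N_f(z)\equiv N_F(z)\Big(1-\sum_{\ell\ge1}y_\ell z_\ell\Big)\pmod{\ka^2}.
  \]
\end{prop}

\begin{proof}
  The claim on $y(T)=\sum y_\ell T^\ell=(\tilde f-\tilde F)/\tilde F$ holds because
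  $\tilde F\equiv1\pmod\kp$. Both sides of the congruence are then continuous in $z$ for the
  $X$-adic topology, so we may assume that $z$ is a polynomial. Write $z=\prod_\beta(1-\beta X)$,
  where the $\beta$ are integral over $\cO$. We have $N_f(z)=\prod_\beta\tilde f(\beta)$, and
  similarly for $F$. Hence
  \[
     \frac{N_f(z)}{N_F(z)}=\prod_\beta(1+y(\beta))
     \equiv1+\sum_\ell y_\ell\sum_\beta\beta^\ell\pmod{\ka^2},
  \]
  and $\sum_\beta\beta^\ell=-z_\ell$.
\end{proof}

\section{Polynomials of degree $pm$ annihilating a character}

In this section we fix an Eisenstein polynomial $f$ of degree $n=pm$, with $m\ge1$ arbitrary, and a
character $\chi$, to which $\nu,\ka,\kb,\kc$ refer. Let $I$ be the set of the integers $0<i<n$ prime
to $p$. We compare $f$ with the Eisenstein polynomials
\[
   g(X)=\sum_{k=0}^mf_{pk}X^{m-k},\qquad F(X)=g(X^p).
\]

Let us call a polynomial $B$ \emph{pure} if it belongs to $X^s\cO[X^p]$ for some $0<s<p$. The
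examples we need are the monomials $X^\ell$ with $p\nmid\ell$, and
\[
   B_i=X^i+f_pX^{i-p}+f_{2p}X^{i-2p}+\cdots\qquad(i\in I),
\]
where the sum is over the terms with positive exponent. If $B$ is pure then $B^p=b(X^p)$ for some
$b\in X\cO[X]$, and $B(\zeta X)=\zeta^sB(X)$ when $\zeta^p=1$. The roots of $F$ are the
$\zeta\rho^{1/p}$, for $\rho$ a root of $g$ and $\zeta$ a root of $X^p-1$. With Proposition
\ref{AH}(2) this gives, for $w\in\Lambda$ and $x\in\cO$,
\begin{equation}\label{descent}
   N_F(w(X^p))=N_g(w)^p,\qquad N_F(E(xB))=N_g(E(x^pb)).
\end{equation}
For a pure polynomial $B$ we put
\[
   R_B(x)=\chi\big(N_F(E(xB))\big)\qquad(x\in\cO).
\]

\begin{prop}\label{additive}
  If $g$ annihilates $p\chi$ and $B$ is pure, then $R_B$ is additive and trivial on $\kb$.
\end{prop}

\begin{proof}
  We have $E((x+x')B)=E(xB)E(x'B)Q(xB,x'B)$. By Proposition \ref{AH}(1) the last factor is a power
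  series in $B^p$, so it equals $w(X^p)$ for some $w\in\Lambda$. By \eqref{descent},
  \[
     R_B(x+x')-R_B(x)-R_B(x')=p\chi(N_g(w))=0.
  \]
  Again by \eqref{descent} we have $R_B(x)=\chi(N_g(E(x^pb)))$, so $R_B(px)=pR_B(x)=0$. If
  $x\in\kp^\nu$ then $x^p\kp\subseteq\kc$, and $R_B(x)=0$ by the first congruence of Proposition
  \ref{expE}.
\end{proof}

Suppose now that $f$ annihilates $\chi$. We derive four necessary conditions, and record which of
them each formula uses, since the same formulas will give the converse.

Put $s_\ell=\Tr_f(X^\ell)$ for $\ell\ge1$. For $x\in\kp^\nu$, Proposition \ref{expE} gives
\[
   \chi(E(xs_\ell))=\chi\big(N_f(E(xX^\ell))\big)=0.
\]
So $\chi$ is trivial on $1+s_\ell\kp^\nu$, which means that $s_\ell\in\ka$. Newton's identity
$-if_i=s_i+f_1s_{i-1}+\dots+f_{i-1}s_1$ then gives our first condition.

\begin{condition}\label{c1}
  $f_i\in\ka$ for all $i\in I$.
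\end{condition}

This says that $f\equiv F\pmod\ka$. Let $y_\ell$ and $z_\ell$ be as in Proposition \ref{expf}.
Since $\ka^2\subseteq\kc$, Condition \ref{c1} implies the exact formula
\begin{equation}\label{master}
   \chi(N_f(z))=\chi(N_F(z))-\chi\Big(1+\sum_\ell y_\ell z_\ell\Big)\qquad(z\in\Lambda).
\end{equation}
The $y_\ell$ are determined by
\begin{equation}\label{ydef}
   \tilde g(T^p)\sum_\ell y_\ell T^\ell=\sum_{i\in I}f_iT^i.
\end{equation}
In particular $y_\ell=0$ when $p\mid\ell$, and the $y_\ell$ generate the same ideal as the $f_i$
with $i\in I$.

Take first $z=w(X^p)$ with $w\in\Lambda$. Then $z_\ell=0$ unless $p\mid\ell$, so the sum in
\eqref{master} vanishes. By \eqref{descent} we obtain, under Condition \ref{c1},
\begin{equation}\label{first}
   \chi\big(N_f(w(X^p))\big)=p\chi(N_g(w)).
\end{equation}

\begin{condition}\label{c2}
  The polynomial $g$ annihilates $p\chi$.
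\end{condition}

Take next $z=E(xB)$, where $B=\sum\beta_\ell X^\ell$ is pure. By Proposition \ref{AH}(3),
\[
   \frac{Xz'}{z}=x\,XB'+\sum_{j\ge1}x^{p^j}B^{p^j-1}\,XB'.
\]
Both $B$ and $XB'$ belong to $X^s\cO[X^p]$, so the terms with $j\ge1$ belong to $\cO[X^p]$ and do
not contribute to \eqref{master}. Hence, under Condition \ref{c1},
\begin{equation}\label{second}
   \chi\big(N_f(E(xB))\big)=R_B(x)-\chi\Big(1+x\sum_\ell\ell\beta_\ell y_\ell\Big).
\end{equation}
For $B=X^\ell$ with $p\nmid\ell$ the vanishing of the left hand side says that
$\chi(1+x\ell y_\ell)=R_B(x)$ for all $x$. By Condition \ref{c2} and Propositions \ref{additive} and
\ref{dual} we get $py_\ell\in\kc$. By \eqref{ydef}, requiring this for all $\ell$ is equivalent to
the following.

\begin{condition}\label{c3}
  $pf_i\in\kc$ for all $i\in I$.
\end{condition}

Finally take $B=B_i$ with $i\in I$. Under Condition \ref{c3} the sum in \eqref{second} is
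\[
   \sum_{0\le pk<i}(i-pk)f_{pk}\,y_{i-pk}\equiv i\sum_{0\le pk<i}f_{pk}\,y_{i-pk}=if_i\pmod\kc,
\]
where the equality comes from the coefficient of $T^i$ in \eqref{ydef}. Thus Conditions \ref{c1} and
\ref{c3} imply
\begin{equation}\label{third}
   \chi\big(N_f(E(xB_i))\big)=R_{B_i}(x)-i\chi(1+xf_i).
\end{equation}

\begin{condition}\label{c4}
  $i\chi(1+xf_i)=R_{B_i}(x)$ for all $i\in I$ and $x\in\cO$.
\end{condition}

Conversely, assume only Conditions \ref{c2} and \ref{c4}. By Proposition \ref{additive} we can apply
Proposition \ref{dual} to the character $i\chi$ and the map $R_{B_i}$, and we find that Conditions
\ref{c1} and \ref{c3} hold. So \eqref{first} and \eqref{third} are valid, and they show that the
character $\eta=\chi\circ N_{L/K}$ of $U_{1,L}$ vanishes on all the elements $w(\pi^p)$ and
$E(xB_i(\pi))$.

These elements represent every class of $U_{t,L}/U_{t+1,L}$, for every $t\ge1$. If $p\mid t$ we use
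the elements $1+x\pi^t$ with $x\in\cO$. If $p\nmid t$ we write $t=kn+i$ with $i\in I$ and $k\ge0$.
Since $B_i(\pi)\equiv\pi^i\pmod{\kp_L^n}$, for $x\in\kp^k$ we have
\[
   E(xB_i(\pi))\equiv1+x\pi^i\pmod{\kp_L^{t+1}},
\]
and these cover all classes because $L/K$ is totally ramified. As $\eta$ is trivial on $U_{t,L}$
for large $t$, descending induction on $t$ gives $\eta=0$. We have proved the following theorem.

\begin{theo}\label{step}
  The Eisenstein polynomial $f$ of degree $pm$ annihilates $\chi$ if and only if
  \begin{enumerate}
  \item $g=\sum_kf_{pk}X^{m-k}$ annihilates $p\chi$,
  \item $i\chi(1+xf_i)=R_{B_i}(x)$ for all $i\in I$ and $x\in\cO$.
  \end{enumerate}
  When (1) holds, each $R_{B_i}$ is additive and trivial on $\kb(\chi)$, and the condition of index
  $i$ in (2) is equivalent to $f_i\equiv[R_{B_i}]_{i\chi}\pmod{\kc(\chi)}$.
\end{theo}

In particular every Eisenstein polynomial $g$ annihilating $p\chi$ comes from some $f$ annihilating
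$\chi$, and the missing coefficients are unique modulo the conductor.

\section{Polynomials of any degree generating a cyclic extension}

Let now $f$ be Eisenstein of degree $n=p^rn'$, with $p\nmid n'$, and let $J$ be the set of the
integers $0<i<n$ not divisible by $p^r$. For $i\in J$ let $F_i$ and $B_i$ be as in \eqref{FB}. Given
a character $\chi$ we put
\[
   R_i(x)=\chi\big(N_{F_i}(E(xB_i))\big),
\]
so that $(C_i)$ is the condition that $i\chi(1+xf_i)=R_i(x)$ for all $x\in\cO$. For each divisor $d$
of $p^r$ consider the Eisenstein polynomial
\[
   g_d(X)=\sum_{k=0}^{n/d}f_{dk}X^{n/d-k}.
\]

Let $d<p^r$, and apply Theorem \ref{step} to $g_d$ and $d\chi$. Its first condition is that $g_{pd}$
annihilates $pd\chi$. Its second condition concerns the coefficients $f_i$ with $i=d\ell$ and
$p\nmid\ell$, and reads
\[
   \ell d\chi(1+xf_i)=d\chi\big(N_F(E(xB))\big),
\]
where $F$ and $B$ are defined by $F(X^d)=F_i(X)$ and $B(X^d)=B_i(X)$. Since
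$N_{F_i}(w(X^d))=N_F(w)^d$ for all $w\in\Lambda$, the right hand side is $R_i(x)$, and the condition
is $(C_i)$.

After $r$ steps we reach $g_{p^r}$, which has degree prime to $p$. Its group of norms contains
$U_1^{n'}=U_1$, so it annihilates $p^r\chi$ precisely when $p^r\chi=0$. Consequently $g_d$
annihilates $d\chi$ if and only if $p^r\chi=0$ and $(C_i)$ holds for all $i\in J$ divisible by $d$.
Together with the last assertion of Theorem \ref{step} this gives the following.

\begin{theo}\label{annih}
  The polynomial $f$ annihilates $\chi$ if and only if $p^r\chi=0$ and $(C_i)$ holds for all
  $i\in J$.

  Let $i\in J$, and suppose that $p^r\chi=0$ and that $(C_j)$ holds for all $j\in J$ with
  $v_p(j)>v_p(i)$. Then $R_i$ is additive and trivial on $\kb(i\chi)$, and $(C_i)$ is equivalent to
  \begin{equation}\label{congr}
     f_i\equiv[R_i]_{i\chi}\pmod{\kc(i\chi)}.
  \end{equation}
  The right hand side is given by \eqref{solved}, and it only depends on $\chi$ and on the $f_j$
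  with $v_p(j)>v_p(i)$.
\end{theo}

The proof of Theorem \ref{annih} has not used class field theory, which enters now. By Proposition
\ref{cft}, $L/K$ is cyclic precisely when $n'\mid q-1$ and $\cA(f)$ contains a character $\chi$ of
order $p^r$, and then $N_f(\Lambda)=\ker\chi$. In that case $g_d$ has degree $n/d$ and annihilates
$d\chi$, which has order $p^r/d$. So $g_d$ generates a cyclic extension, whose norm group
$\langle f_n\rangle\times\mu^{n'}\times\ker(d\chi)$ contains that of $L$, and this extension is
therefore a subfield of $L$. We can now state the main result.

\begin{theo}\label{cyclic}
  Let $K$ be any local field whose residue field has $q$ elements and characteristic $p$. The
  Eisenstein polynomial $f=X^n+f_1X^{n-1}+\dots+f_n$, where $n=p^rn'$ and $p\nmid n'$, generates a
  cyclic extension of $K$ if and only if
  \begin{enumerate}
  \item $n'\mid q-1$,
  \item for some character $\chi$ of order $p^r$ the conditions $(C_i)$ hold for all $i\in J$.
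    Equivalently, taking the indices in order of decreasing $v_p(i)$,
    \[
       f_i\equiv[R_i]_{i\chi}\pmod{\kc(i\chi)}\qquad\text{for all }i\in J.
    \]
  \end{enumerate}
  In this case the norm group of the extension is $\langle f_n\rangle\times\mu^{n'}\times\ker\chi$,
  and for each $d\mid p^r$ its subfield of degree $n/d$ is generated by a root of
  $\sum_kf_{dk}X^{n/d-k}$.
\end{theo}

The theorem is also a parametrization. Suppose that $n'\mid q-1$ and fix any $\chi$ of order $p^r$.
Choose any uniformizer $f_n$, and any $f_i\in\kp$ for the indices $0<i<n$ divisible by $p^r$. Then,
for $k=r-1,\dots,0$, choose each $f_i$ with $v_p(i)=k$ arbitrarily in the class \eqref{congr}. By
Theorem \ref{annih} this class always exists, and we obtain each cyclic polynomial with character
$\chi$ exactly once. For $i\in J$ we have $i\chi\ne0$, so the class is a proper subset of $\kp$,
and all of its elements occur. Hence, for a given $\chi$, no congruence can be omitted and no
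modulus can be changed.

As an illustration take $K=\kappa((t))$, $n=p$ and $f_p=-t$. Let $u=pk+s$ with $k\ge0$ and $0<s<p$,
and let $\chi(y)=\frac1p\Tr_{\kappa/\F_p}\res(t^{-u}dy/y)$, which has conductor $\kp^{u+1}$. For
$x=\sum x_jt^j$, formula \eqref{descent} gives $R_i(x)=\chi(E(x^pt^i))$. By Proposition \ref{AH}(3)
this is $\frac sp\Tr_{\kappa/\F_p}(x_k)$ for $i=s$, and $0$ for the other $i$. On the other hand, for
$y=\sum y_jt^j\in\ka(\chi)$ we have $\chi(1+y)=\frac up\Tr_{\kappa/\F_p}(y_u)$. So the congruences
say that
\[
   f\equiv X^p+u^{-1}t^{u-k}X^{p-s}-t\pmod{t^{u+1}}.
\]
For $u=1$ the trinomial on the right gives the equation $Y^p-Y=t^{-1}$ in $Y=X^{-1}$.

\section{Polynomials of any degree generating an abelian extension}

To test a given polynomial it is not necessary to search through the characters, because there is
only one candidate for the group $N_f(\Lambda)$, and it can be written down from $f$. Since Theorem
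\ref{annih} applies to characters of any order, we obtain a criterion for all abelian groups at
once. For real $t\ge0$ put
\[
   \varphi(t)=\frac1n\min_{\substack{k\ge1,\ j\ge0\\ j+k\le n}}
   \left(n\,v\Big(\binom{n-j}{k}f_j\Big)-j+kt\right).
\]
This is an increasing piecewise linear bijection of $[0,\infty)$. For an integer $m\ge1$ put
$\psi(m)=\lceil\varphi^{-1}(m)\rceil$, and let $u\ge0$ be the least integer such that $\varphi^{-1}$
is affine on $[u,\infty)$. Fix a set $\Omega\subset\cO$ lifting a basis of $\kappa$ over $\F_p$. We
define $H_f$ to be the subgroup of $U_1$ generated by $U_{u+1}$ and by the resultants
\[
   \Res\big(f,\,1+\omega X^{\psi(m)}\big),\qquad\omega\in\Omega,\quad1\le m\le u.
\]

\begin{prop}\label{candidate}
  If $L/K$ is abelian then $H_f=N_f(\Lambda)$.
\end{prop}

\begin{proof}
  Let $G=\Gal(L/K)$. The polynomial $\pi^{-n}f(\pi+\pi Z)$ has the roots $\sigma\pi/\pi-1$ for
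  $\sigma\in G$. For $k\ge1$ its coefficient of $Z^k$ is $\sum_j\binom{n-j}kf_j\pi^{-j}$, and the
  non-zero terms of this sum have distinct valuations modulo $n$. Computing the Gauss valuation of
  the polynomial, with $Z$ of weight $t$, we get
  \[
     n\varphi(t)=\sum_{\sigma\in G}\min\big(t,\,v_L(\sigma\pi/\pi-1)\big).
  \]
  So $\varphi$ is the Hasse--Herbrand function of $L/K$, and its inverse takes integers to integers
  \cite[IV \S3]{Se}. By \cite[V \S6, Prop.~8 and 9]{Se}, for each $m\ge1$ the norm induces a
  homomorphism
  \[
     U_{\psi(m),L}/U_{\psi(m)+1,L}\longrightarrow U_m/U_{m+1}
  \]
  whose kernel is isomorphic to the quotient of ramification groups $G_{\psi(m)}/G_{\psi(m)+1}$.
  The cokernel has the same order as the kernel. For $m>u$ the map is therefore onto, so
  $U_{u+1}\subseteq N_f(\Lambda)$ and $H_f\subseteq N_f(\Lambda)$. For $m\le u$ its image is
  generated by the classes of the resultants above. Hence
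  \[
     (U_1:H_f)\le\prod_{m=1}^u(G_{\psi(m)}:G_{\psi(m)+1})\le\#G_1=p^r.
  \]
  Since $N_f(\Lambda)$ has index $p^r$ by Proposition \ref{cft}, the two groups are equal.
\end{proof}

Thus if $L/K$ is abelian then $H_f$ has index $p^r$, and by Theorem \ref{annih} every character
trivial on $H_f$ satisfies all the $(C_i)$. Conversely, if $H_f$ has index $p^r$ and all these
characters satisfy the $(C_i)$, then the same theorem puts all of them in $\cA(f)$, and Proposition
\ref{cft} applies. Two units have the same image under all these characters precisely when they are
congruent modulo $H_f$, so we have the following theorem.

\begin{theo}\label{abelian}
  The Eisenstein polynomial $f$ of degree $n=p^rn'$, with $p\nmid n'$, generates an abelian
  extension of $K$ if and only if
  \begin{enumerate}
  \item $n'\mid q-1$ and $(U_1:H_f)=p^r$,
  \item $(1+xf_i)^i\equiv\Res(F_i,E(xB_i))\pmod{H_f}$ for all $i\in J$ and $x\in\cO$.
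  \end{enumerate}
  The Galois group is then isomorphic to $\Z/n'\Z\times U_1/H_f$. In particular the extension is
  cyclic if and only if, in addition, $U_1/H_f$ is cyclic.
\end{theo}

Condition (2) only depends on $x$ modulo $\kp^u$, so this is a finite list of conditions.

\section{Polynomials of degree $p^r$ over an unramified field}

Let now $K$ be unramified over $\Q_p$ and $n=p^r$ with $r\ge1$. We denote by $\tau$ the inverse of
the Frobenius automorphism of $K$, and put $\tr=\Tr_{K/\Q_p}$. The conditions will be expressed
through the normalized power sums
\[
   S_{i,j}=\frac{\Tr_{F_i}\big(B_i^{p^j}\big)}{ip^j}\qquad(0<i<n,\ j\ge1),
\]
which are universal polynomials in the $f_k$ with $v_p(k)>v_p(i)$. Write $i=d\ell$ with $d$ a power
of $p$ and $p\nmid\ell$, and write $B_i^p=b(X^{pd})$. Since $F_i=g_{pd}(X^{pd})$ we have
\begin{equation}\label{Sij}
   S_{i,j}=\frac{\Tr_{g_{pd}}\big(b^{p^{j-1}}\big)}{\ell p^{j-1}}.
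\end{equation}
So $-\ell S_{i,j}$ is the coefficient of $T^{p^{j-1}}$ in the logarithm of $\prod_\rho(1-b(\rho)T)$,
where $\rho$ runs over the roots of $g_{pd}$. This polynomial is congruent to $1$ modulo $p$, hence
the $S_{i,j}$ lie in $p\cO$ and tend to $0$ as $j$ grows. More precisely, $v(b(\rho))=pi/n$ gives
$v(S_{i,j})\ge ip^{j-r}-j+1$, which tells where the sums below can be cut off. We also have
$\Tr_{F_i}(B_i)=0$, because no exponent of $B_i$ is divisible by $pd$. Therefore
\begin{equation}\label{logN}
   \log N_{F_i}(E(xB_i))=i\sum_{j\ge1}x^{p^j}S_{i,j}.
\end{equation}

\subsection{Odd residue characteristic}
Let $p$ be odd. The logarithm is an isomorphism from $U_1$ to $p\cO$, so the characters of order
$p^r$ are the
\[
   \chi_a(y)=p^{-r-1}\tr(a\log y),\qquad a\in\cO^\times,
\]
and $\kc(i\chi_a)=p^{r+1-v_p(i)}\cO$ for $0<i<n$.

Suppose that $(C_j)$ holds for $\chi_a$ whenever $v_p(j)>v_p(i)$, and let $t$ represent
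$[R_i]_{i\chi_a}$. By Proposition \ref{dual} we have $t\in p^{r-v_p(i)}\cO$, so $\log(1+xt)\equiv xt$
modulo $\kc(i\chi_a)$. Take $x=\theta\in\mu$, for which $\tau^j(\theta^{p^j})=\theta$. By
\eqref{logN}, the equation $i\chi_a(1+\theta t)=R_i(\theta)$ becomes
\[
   \tr(\theta at)\equiv\tr\Big(\theta\sum_{j\ge1}\tau^j(aS_{i,j})\Big)\pmod{p^{r+1-v_p(i)}}.
\]
The elements of $\mu$ span $\cO$ over $\Z_p$ and the trace form is unimodular, so
$at\equiv\sum_j\tau^j(aS_{i,j})$. For a unit $\lambda$ put
\[
   \lambda_0=1,\qquad\lambda_j=\lambda\,\tau(\lambda)\cdots\tau^{j-1}(\lambda).
\]
If $\lambda=\tau(a)/a$ then $\lambda_j=\tau^j(a)/a$. By Theorem \ref{annih} and descending induction
on $v_p(i)$, the polynomial $f$ annihilates $\chi_a$ if and only if, for this $\lambda$ and all
$0<i<n$,
\begin{equation}\label{lin}
   f_i\equiv\sum_{j\ge1}\lambda_j\,\tau^j(S_{i,j})\pmod{p^{r+1-v_p(i)}}.
\end{equation}
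These congruences only depend on $\lambda$ modulo $p^r$. It remains to determine $\lambda$ from $f$.

We saw that the congruences force $v(f_i)\ge r-v_p(i)$. For $i=n/p$ formula \eqref{Sij} gives
$S_{i,j}=(-f_n)^{p^{j-1}}/p^{j-1}$, and \eqref{lin} reads $f_{n/p}\equiv-\lambda\tau(f_n)\pmod{p^2}$.
So the following is necessary.

\begin{condition}\label{c5}
  $v(f_{p^{r-1}})=1$, and $v(f_{p^j})\ge2$ for $0\le j\le r-2$.
\end{condition}

Assume this condition, and put $e_0=f_1/p$ and $e_j=-\tau^j(S_{1,j})/p$ for $j\ge1$. The congruence
\eqref{lin} for $i=1$ is
\begin{equation}\label{one}
   \sum_{j\ge0}e_j\lambda_j\equiv0\pmod{p^r}.
\end{equation}
Now $-S_{1,j}$ is the coefficient of $T^{p^{j-1}}$ in $\log\tilde g_p$, and
$\log\tilde g_p\equiv\tilde g_p-1\pmod{p^2}$. Hence $-S_{1,j}\equiv f_{p^j}\pmod{p^2}$, where
$f_{p^j}=0$ for $j>r$. So $e_{r-1}$ and $e_r$ are units, and all the other $e_j$ are divisible by
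$p$. It follows that
\[
   \Theta(\lambda)=-\tau^{1-r}\Big(\sum_{j\ne r}\frac{e_j}{e_r}\cdot\frac{\lambda_j}{\lambda_{r-1}}\Big)
\]
defines a map from $\cO^\times$ to itself, and that
$\Theta(\lambda)-\Theta(\lambda')\in p(\lambda-\lambda')\cO$, because the term with $j=r-1$ is
constant. Thus $\Theta$ has a unique fixed point $\lambda^*$, and
$v(\lambda-\Theta(\lambda))=v(\lambda-\lambda^*)$ for every unit $\lambda$. Modulo $p^r$ the fixed
point is equal to the iterate $\Theta^r(1)$.

Since $\lambda_r=\lambda_{r-1}\tau^{r-1}(\lambda)$, the left hand side of \eqref{one} is
$e_r\lambda_{r-1}\tau^{r-1}(\lambda-\Theta(\lambda))$. So \eqref{one} holds if and only if
$\lambda\equiv\Theta^r(1)\pmod{p^r}$. Finally, a unit is congruent modulo $p^r$ to $\tau(a)/a$ for
some unit $a$ if and only if its norm to $\Q_p$ is congruent to $1$ modulo $p^r$. This follows from
Hilbert's Theorem 90, because $K/\Q_p$ is unramified and the norm maps $U_r$ onto $1+p^r\Z_p$.
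Theorem \ref{cyclic} therefore takes the following form.

\begin{theo}\label{unram}
  Let $p$ be odd and $K$ unramified over $\Q_p$. The Eisenstein polynomial $f$ of degree $p^r$, with
  $r\ge1$, generates a cyclic extension of $K$ if and only if
  \begin{enumerate}
  \item $v(f_{p^{r-1}})=1$, and $v(f_{p^j})\ge2$ for $0\le j\le r-2$,
  \end{enumerate}
  and, putting $\lambda=\Theta^r(1)$,
  \begin{enumerate}
  \setcounter{enumi}{1}
  \item $N_{K/\Q_p}(\lambda)\equiv1\pmod{p^r}$,
  \item $f_i\equiv\sum_{j\ge1}\lambda_j\,\tau^j(S_{i,j})\pmod{p^{r+1-v_p(i)}}$ for all $1<i<p^r$.
  \end{enumerate}
\end{theo}

Let us compare the case $r=2$ with \cite{Mo1}. Let $\alpha$ and $\beta$ be the residues of $f_p/p$
and $f_{p^2}/p$. The congruences with $p\mid i$ say that $\bar\lambda=-\alpha/\beta^{1/p}$ and that
$p^2\mid f_{pk}$ for $1<k<p$. Let $G_i$ be the residue of $f_i/p^2$ for $i\ne p,p^2$. For $1<\ell<p$
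the number $-S_{\ell,j}$ is the coefficient of $T^{\ell p^{j-1}}$ in $\log\tilde g_p$, and expanding
the logarithm modulo $p^3$ turns (3) into
\begin{gather*}
   G_\ell=-\bar\lambda\,G_{p\ell}^{1/p}\qquad(2<\ell<p),\\
   G_2=-\bar\lambda\big(G_{2p}-\tfrac12\alpha^2\big)^{1/p}+\tfrac12\bar\lambda^{1+1/p}\beta^{2/p^2}.
\end{gather*}
Substituting the value of $\bar\lambda$ we find two of Monge's conditions, namely
\[
   G_{p\ell}=\beta(G_\ell/\alpha)^p,\qquad
   G_{2p}=\beta(G_2/\alpha)^p+\tfrac12\alpha\big(\alpha-\beta^{1/p}\big).
\]

\subsection{The fields $\Q_p$}
If $K=\Q_p$ with $p$ odd, then $\tau$ is the identity and $\lambda=1$ in \eqref{lin}, so there is
nothing to eliminate.

Let $K=\Q_2$ and $r\ge2$. Up to odd multiples, the characters of order $2^r$ are $\chi=2^{-r-2}\log$
and $\chi+\varepsilon$, where $\varepsilon(y)=(y-1)/4$. For both of them the modulus in
\eqref{congr} is $2^{r+2-v_2(i)}$. By Proposition \ref{dual} a solution $t$ of $(C_i)$ is divisible
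by $2^{r+1-v_2(i)}$, hence by $4$, so $\varepsilon(1+t)=0$ and $\log(1+t)\equiv t\pmod{2t}$. Taking
$x=1$ in \eqref{logN}, we see that for $\chi$ the congruence \eqref{congr} is
$f_i\equiv\sum_jS_{i,j}$.

Passing to $\chi+\varepsilon$ adds $\varepsilon(N_{F_i}(E(B_i)))$ to $R_i(1)$. For even $i$ this norm
is a square, so the condition is unchanged. For odd $i$ the norm is $N_{g_2}(E(b))$ by
\eqref{descent}, where $b\equiv X^i\pmod2$. The conditions of even index give
$\tilde g_2\equiv1+2T^{n/2}\pmod4$. So for a polynomial $z=\prod(1-\beta X)$ in $\Lambda$ we have
\[
   N_{g_2}(z)=\prod_\beta\tilde g_2(\beta)\equiv1+2\Big(\sum_\beta\beta\Big)^{n/2}
   \equiv1+2z'(0)\pmod4,
\]
and by continuity $N_{g_2}(z)\equiv1+2z'(0)\pmod4$ for all $z\in\Lambda$. The added term is
therefore non-zero only for $i=1$. Hence the two characters impose the same conditions for $i>1$,
and for $i=1$ they give the two classes of $2^{r+1}\Z_2/2^{r+2}\Z_2$. We have proved our last
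statement.

\begin{theo}\label{rational}
  Let $f$ be an Eisenstein polynomial of degree $p^r$ over $\Q_p$.
  \begin{enumerate}
  \item If $p$ is odd, $f$ generates a cyclic extension if and only if
    \[
       f_i\equiv\sum_{j\ge1}S_{i,j}\pmod{p^{r+1-v_p(i)}}\qquad\text{for all }0<i<p^r.
    \]
  \item If $p=2$ and $r\ge2$, $f$ generates a cyclic extension if and only if $2^{r+1}\mid f_1$ and
    \[
       f_i\equiv\sum_{j\ge1}S_{i,j}\pmod{2^{r+2-v_2(i)}}\qquad\text{for all }1<i<2^r.
    \]
  \end{enumerate}
\end{theo}

For instance, for a quartic over $\Q_2$ the conditions become
\[
   f_1\equiv0\pmod8,\qquad f_2\equiv f_4+2\pmod8,\qquad f_3\equiv2f_2+8\pmod{16}.
\]

\end{document}
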